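\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ra}{\rightarrow}
\newcommand{\str}{\mathcal{O}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\et}{\text{\rm \'et}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{The field of definition of a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hulek and Kloosterman. Suppose that the Fano variety of a complex cubic fourfold $X$ is the Hilbert square of a $K3$ surface $S$, and that $S$ and the Pl\"ucker line bundle are defined over a number field $K$. Then $X$ has a model over $K$ with Fano variety $S^{[2]}$, and the $L$-series of this model is determined by that of $S$. The proof constructs the model directly by projective geometry. It also shows that the original hypothesis $S^{[2]}(K)\neq\emptyset$ can be dropped.
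\end{abstract}
\maketitle

\section{Introduction}\label{intro}

One way to find the $L$-series of a variety is to compare its cohomology with that of a variety of smaller dimension. For a cubic fourfold $X$ the natural candidate is a $K3$ surface. Beauville and Donagi \cite{BeDo} identified $H^4(X)$ with the second cohomology of the Fano variety of lines $F(X)$. Hassett \cite{Has} found infinitely many $19$-dimensional families of cubics for which $F(X)$ is the Hilbert square $S^{[2]}$ of a $K3$ surface $S$. These are results over $\C$. To apply them to $L$-series, one has to define both $X$ and the isomorphism $S^{[2]}\cong F(X)$ over the ground field of $S$. This problem was treated by Hulek and Kloosterman \cite{HK}.

The purpose of this note is to give a simpler proof of their theorem. Under an isomorphism $S^{[2]}_\C\cong F(X)$, the Pl\"ucker line bundle becomes the product of a line bundle coming from $S_\C$ and a power of the square root of the exceptional divisor $\Delta$. As in \cite{HK}, the line bundle on $S_\C$ is called the \emph{associated line bundle} (see Definition~\ref{defass}). We prove the following.

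\begin{Thm}\label{mainthm}
Let $K\subset L\subset\C$ be fields, $S/K$ a $K3$ surface and $X/L$ a cubic fourfold. Let $\phi:S^{[2]}_L\ra F(X)$ be an isomorphism whose associated line bundle descends to $K$. Then there is a cubic fourfold $X_0\subset\Ps^5_K$ with $X_{0,L}\cong X$, such that $F(X_0)\cong S^{[2]}$ over $K$ and
\[ H^4_{\et}(X_0,\Q_\ell)\cong H^2_{\et}(S,\Q_\ell)(-1)\oplus\Q_\ell[\Delta](-1) \]
as Galois modules.
\end{Thm}

For a number field $K$, and under the further assumption $S^{[2]}(K)\neq\emptyset$, the case $L=\C$ is \cite[Theorem 1.1]{HK} and the case $[L:K]<\infty$ is \cite[Theorem 4.11]{HK}.

The idea is as follows. The hypothesis says that the Pl\"ucker embedding $F(X)\subset\Ps^{14}$ is defined over $K$ in suitable coordinates. The quadrics through $F(X)$ cut out $\Gr(1,5)$. The $4$-planes in $\Gr(1,5)$ correspond to the points of $\Ps^5$, and those which meet $F(X)$ correspond to the points of $X$. This exhibits $X$ and $\Ps^5$ as subvarieties of $\Gr(4,14)$ defined over $K$. The resulting form of $\Ps^5$ has hyperplane sections of degree $4$ and contains a divisor of degree $3$. Their difference identifies it with $\Ps^5_K$.

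The proof in \cite{HK} descends the tautological rank $2$ bundle on $F(X)$. It computes the automorphism group of the Grassmannian, constructs a descent datum, and uses the rational point to verify the cocycle condition. Closer to our argument is a result of Charles \cite[Proposition 4]{Cha}, see also \cite[Section 2.3]{Huy}: a projective isomorphism between Fano varieties is induced by an isomorphism of the cubics. He recovers the Grassmannian from the quadrics through $F(X)$ by quoting Altman and Kleiman \cite[1.16 (iii)]{AK}, and then applies Chow's theorem \cite{Chow} on automorphisms of Grassmannians. We take this use of quadrics from him. To deduce Theorem~\ref{mainthm} from his result, one would still have to produce an effective descent datum and to split the Severi--Brauer variety which it defines.

Our proof is simpler in two respects. First, everything that we descend is a subvariety of a variety already defined over $K$, so no automorphism groups, cocycles or Brauer classes occur. Second, we prove the required facts on linear and quadratic forms on $F(X)$ by comparing degrees in a polynomial ring. The facts themselves go back to \cite{AK}, but results of this type are usually obtained from a Koszul resolution and vanishing theorems on the Grassmannian (cf.\ \cite[\S 4]{DM}). Splitting a form of $\Ps^n$ by means of a hypersurface is a known device when the degree is prime to $n+1$ (see \cite[Theorem 14]{RX} and \cite[Proposition 4.3]{BB}). This condition fails for cubics in $\Ps^5$, and the embedding of degree $4$ makes up for it.

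In Section~\ref{sec_geo} we prove two lemmas on the Pl\"ucker embedding. Section~\ref{sec_hilb} recalls the standard description of the line bundles and the cohomology of $S^{[2]}$. In Section~\ref{sec_descent} we construct the model, prove Theorem~\ref{mainthm} and compute the zeta function.

\subsection{Convention:} Varieties are reduced and cubic fourfolds are smooth. A field as a subscript denotes base change. We write $\Gr(k,n)$ for the Grassmannian of $k$-planes in $\Ps^n$, and $\str(1)$ for its Pl\"ucker bundle. For a variety $Y/K$ we write $H^i_{\et}(Y,\Q_\ell)$ for the cohomology of $Y_{\overline K}$ with its Galois action. Tate twists have the usual sign, so the line $\Q_\ell[\Delta]\subset H^2_{\et}(S^{[2]},\Q_\ell)$ is isomorphic to $\Q_\ell(-1)$. Our twist $(-1)$ is written $(1)$ in \cite{HK}.

\section{Geometry of the Fano variety}\label{sec_geo}

In this section we work over $\C$. Let $V=\C^6$ and let $X\subset\Ps(V)=\Ps^5$ be a cubic fourfold. Write its equation as $T(x,x,x)=0$, with $T$ a symmetric trilinear form. The line spanned by independent vectors $x,y\in V$ lies on $X$ if and only if the polynomials
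\[ a_0=T(x,x,x),\quad a_1=T(x,x,y),\quad a_2=T(x,y,y),\quad a_3=T(y,y,y) \]
vanish. These equations define the Fano scheme
\[ F(X)\subset\Gr(1,5)\subset\Ps(\wedge^2V)=\Ps^{14}. \]
It is classical that $\Gr(1,5)$ is cut out by quadrics, and that $F(X)$ is smooth of pure dimension $4$ \cite[\S 1]{AK}. (In Theorem~\ref{mainthm} the latter is also clear from the hypothesis.)

\begin{Lem}[Altman--Kleiman]\label{lemquadrics}
\leavevmode
\begin{enumerate}
\item The restriction map $\wedge^2V^*\ra H^0(F(X),\str(1))$ is bijective.
\item The intersection of all quadrics in $\Ps^{14}$ containing $F(X)$ is $\Gr(1,5)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $R$ be the coordinate ring of $V\times V$, bigraded by the degrees in $x$ and $y$. Let $B\subset V\times V$ be the subscheme defined by the bihomogeneous ideal $I=(a_0,a_1,a_2,a_3)$. The open subscheme $B^\circ$ where $x\wedge y\neq0$ is a $\GL_2$-bundle over $F(X)$, hence smooth of dimension $8$. Its complement consists of the pairs $(sv,tv)$ with $[v]\in X$ and $s,t\in\C$, and has dimension $6$. So $B$ is a complete intersection of dimension $12-4=8$ which is smooth outside a subset of codimension $2$. By Serre's criterion $B$ is normal \cite[II.8.23]{Har}. Therefore regular functions on $B^\circ$ extend uniquely to $B$:
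\[ H^0(B^\circ,\str)=R/I. \]

(1) Let $\eta$ be a section of $\str(1)$ on $F(X)$. Evaluating $\eta$ on $x\wedge y$ gives a regular function $u(x,y)$ on $B^\circ$, which determines $\eta$. It satisfies
\[ u(sx,ty)=st\,u(x,y)\quad\mbox{and}\quad u(y,x)=-u(x,y). \]
Thus $u$ is an antisymmetric element of $R/I$ of bidegree $(1,1)$. Since $I$ is generated by cubics, $u$ is represented by a unique bilinear form, and this form is alternating.

(2) Let $Q$ be a quadratic form on $\wedge^2V$ vanishing on $F(X)$, and put $b(x,y)=Q(x\wedge y)$. Since $\Gr(1,5)$ is cut out by quadrics, it suffices to show that $b=0$. Now $b$ vanishes on $B^\circ$, so it lies in $I$. As it has bidegree $(2,2)$, there are linear forms $\lambda,\mu$ on $V$ with
\[ b=\lambda(y)\,a_1+\mu(x)\,a_2. \]
From $b(x,x)=0$ we get $\mu=-\lambda$. The identity $b(x,x+ty)=t^2b(x,y)$ then reads
\[ (\lambda(x)+t\lambda(y))(a_0+ta_1)-\lambda(x)(a_0+2ta_1+t^2a_2)=t^2b. \]
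The coefficient of $t$ gives $\lambda(y)a_0=\lambda(x)a_1$. If $\lambda\neq0$, then $\lambda(x)$ divides the irreducible cubic $a_0$, which is impossible. Hence $\lambda=\mu=0$ and $b=0$.
\end{proof}

For a point $x\in\Ps^5$ let $\Pi_x=\Ps(x\wedge V)\subset\Gr(1,5)$ be the set of lines through $x$. It is a $4$-plane in $\Ps^{14}$. The first part of the next lemma is the classical fact behind Chow's theorem, and is also used in \cite[Lemma 4.3]{HK}.

\begin{Lem}\label{lemplanes}
\leavevmode
\begin{enumerate}
\item Every $4$-plane contained in $\Gr(1,5)$ is of the form $\Pi_x$.
\item The $4$-plane $\Pi_x$ meets $F(X)$ if and only if $x\in X$.
\item The map $j:\Ps^5\ra\Gr(4,14)$, $x\mapsto\Pi_x$, is a closed embedding, and $j^*\str(1)\cong\str(4)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Any two points $[\alpha],[\beta]$ of such a $4$-plane $\Pi$ satisfy $2\alpha\wedge\beta=(\alpha+\beta)\wedge(\alpha+\beta)=0$, so the corresponding lines meet. Lines which meet pairwise either all lie in one plane or all pass through one point $x$. The lines in a plane form a family of dimension only $2$. Hence $\Pi\subset\Pi_x$, and the dimensions agree.

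(2) If $x$ lies on a line contained in $X$, then $x\in X$. Conversely, fix $x\in X$. The three equations $a_1=a_2=a_3=0$ have a solution $y$ in any hyperplane $\Ps^4\subset\Ps^5$ not containing $x$. The line through $x$ and $y$ lies on $X$.

(3) We have $x\wedge V\cong\C x\otimes(V/\C x)$. So $j$ is the morphism defined by the rank $5$ subbundle
\[ \str(-1)\otimes\bigl((V\otimes\str)/\str(-1)\bigr)\subset\wedge^2V\otimes\str. \]
Its determinant is $\str(-5)\otimes\str(1)$, whence $j^*\str(1)\cong\str(4)$. The map $j$ is injective, because $x$ is the only point common to all lines in $\Pi_x$. Its differential is therefore injective at a general point, and by $\GL(V)$-equivariance at every point. So $j$ is a closed embedding.
\end{proof}

\section{Hilbert squares of $K3$ surfaces}\label{sec_hilb}

Fix fields $K\subset L\subset\C$ and a $K3$ surface $S/K$. Let $\Xi\subset S^{[2]}\times S$ be the universal subscheme, with projections $\pi:\Xi\ra S^{[2]}$ and $\rho:\Xi\ra S$. The map $\pi$ is a flat double cover, branched along the divisor $\Delta$ of non-reduced subschemes. For a line bundle $M$ on $S$ consider the line bundles
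\[ M_{(2)}=\Nm_\pi(\rho^*M)\quad\mbox{and}\quad\delta=(\det\pi_*\str_\Xi)^{-1} \]
on $S^{[2]}$, where $\Nm_\pi$ is the norm. Both constructions commute with extension of the ground field, and $\delta^{2}\cong\str(\Delta)$.

Every line bundle on $S^{[2]}_\C$ is isomorphic to $M_{(2)}\otimes\delta^{m}$, for a unique integer $m$ and a unique line bundle $M$ on $S_\C$ (see \cite{Fog} or \cite[\S 6]{Beau}).

\begin{Def}\label{defass}
Let $X/L$ be a cubic fourfold and $\phi:S^{[2]}_L\ra F(X)$ an isomorphism. Write $\phi_\C^*\str(1)\cong M_{(2)}\otimes\delta^m$. Then $M$ is the \emph{associated line bundle} of $\phi$. It \emph{descends to $K$} if $M\cong N_\C$ for a line bundle $N$ on $S$.
\end{Def}

The next statement is \cite[Corollary 2.6]{HK}. We derive it from the same two results over $\C$ as is done there.

\begin{Prop}\label{propcoh}
If $X/K$ is a cubic fourfold with $F(X)\cong S^{[2]}$ over $K$, then there is an isomorphism of Galois modules
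\[ H^4_{\et}(X,\Q_\ell)\cong H^2_{\et}(S,\Q_\ell)(-1)\oplus\Q_\ell[\Delta](-1). \]
\end{Prop}

\begin{proof}
Let $p$ and $q$ be the projections from the universal line to $F(X)$ and $X$. Since $p,q,\pi,\rho$ and $\Delta$ are defined over $K$, the maps
\begin{align*}
H^4_{\et}(X,\Q_\ell)&\ra H^2_{\et}(F(X),\Q_\ell)(-1), & \alpha&\mapsto p_*q^*\alpha,\\
H^2_{\et}(S,\Q_\ell)\oplus\Q_\ell[\Delta]&\ra H^2_{\et}(S^{[2]},\Q_\ell), & (\alpha,\beta)&\mapsto\pi_*\rho^*\alpha+\beta
\end{align*}
are Galois equivariant. The corresponding maps in singular cohomology are bijective, by \cite[Propositions 4 and 6]{BeDo} and \cite[Proposition 6]{Beau} respectively. By the comparison theorem both maps are isomorphisms, and the claim follows.
\end{proof}

\section{Descent}\label{sec_descent}

We keep the fields $K\subset L\subset\C$ and put $\Gamma=\Aut(\C/K)$. The fixed field of $\Gamma$ is $K$. All we need about fields of definition is the following standard lemma.

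\begin{Lem}\label{lemfield}
Let $A$ and $A'$ be projective varieties over $K$.
\begin{enumerate}
\item A closed subvariety of $A_\C$ whose set of complex points is $\Gamma$-stable is defined over $K$.
\item A morphism $A_\C\ra A'_\C$ which commutes with $\Gamma$ on complex points is defined over $K$.
\end{enumerate}
\end{Lem}

\begin{proof}
Embed $A$ in a projective space over $K$. Each graded piece of the ideal of the subvariety is $\Gamma$-stable. Its reduced echelon basis with respect to the monomials is unique, hence fixed by $\Gamma$, and so has coefficients in $K$. This proves (1). For (2), apply (1) to the graph. The resulting subvariety of $A\times A'$ projects isomorphically onto $A$, since it does so over $\C$.
\end{proof}

We can now construct the model. The $K3$ surface plays no role in this step.

\begin{Prop}\label{propdescent}
Let $Y/K$ be a projective variety and $\cL$ a line bundle on $Y$. Let $X\subset\Ps^5_L$ be a cubic fourfold and $\phi:Y_L\ra F(X)$ an isomorphism with $\phi^*\str(1)\cong\cL_L$. Then there is a $g\in\PGL_6(L)$ such that the cubic $g(X)$ and the isomorphism $g\circ\phi:Y_L\ra F(g(X))$ are both defined over $K$.
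\end{Prop}

\begin{proof}
Global sections commute with field extensions. So Lemma~\ref{lemquadrics}(1) identifies $H^0(Y,\cL)\otimes_KL$ with the space of linear forms on the Pl\"ucker space $\Ps^{14}_L$. In place of the Pl\"ucker coordinates, we use a $K$-basis of $H^0(Y,\cL)$ as coordinates on this space. The composition of $\phi$ with the Pl\"ucker embedding then comes from a $K$-morphism $\iota:Y\ra\Ps^{14}_K$.

Let $\Gamma$ act on $\Ps^{14}(\C)$ through the new coordinates. It maps quadrics to quadrics and $4$-planes to $4$-planes, and it preserves $\iota(Y(\C))$, the set of complex points of $F(X)$. By Lemma~\ref{lemquadrics}(2) it preserves $\Gr(1,5)(\C)$. Hence it permutes the $4$-planes in $\Gr(1,5)$, and also those among them which meet $F(X)$. By Lemma~\ref{lemplanes} these two sets are $j(\Ps^5(\C))$ and $j(X(\C))$. Lemma~\ref{lemfield}(1) now gives $K$-subvarieties
\[ D\subset P\subset\Gr(4,14)_K \]
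such that the closed embedding $j$, which is defined over $L$, identifies $X\subset\Ps^5_L$ with $D_L\subset P_L$.

In particular, $P$ is smooth and $D$ is a divisor on it. Let $\str_P(1)$ be the restriction of the Pl\"ucker bundle of $\Gr(4,14)_K$, and put $\cH=\str_P(1)\otimes\str_P(-D)$. By Lemma~\ref{lemplanes}(3),
\[ j^*\cH_L\cong\str(4)\otimes\str(-3)=\str(1). \]
A $K$-basis of $H^0(P,\cH)$ therefore defines an isomorphism $h:P\ra\Ps^5_K$, as one checks over $L$. Put $g=h_L\circ j\in\PGL_6(L)$. Then $g(X)=h(D)_L$ is defined over $K$.

Finally, let $z\in Y(\C)$. A point $x$ lies on the line $\phi(z)$ if and only if $\iota(z)\in\Pi_x$. So the line $g(\phi(z))\subset\Ps^5(\C)$ is the set
\[ \{\,h(\Pi)\mid\Pi\in P(\C),\ \iota(z)\in\Pi\,\}. \]
Since $P$, $h$ and $\iota$ are defined over $K$, each $\sigma\in\Gamma$ maps this line to $g(\phi(\sigma z))$. By Lemma~\ref{lemfield}(2), $g\circ\phi$ comes from a $K$-morphism $Y\ra F(h(D))$. This is an isomorphism because it is one over $L$.
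\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By hypothesis there are a line bundle $N$ on $S$ and an integer $m$ such that the line bundle $\cL=N_{(2)}\otimes\delta^m$ on $S^{[2]}$ satisfies $\cL_\C\cong\phi_\C^*\str(1)$. Extension of the ground field is injective on the Picard group of a geometrically integral projective variety, so $\cL_L\cong\phi^*\str(1)$. Proposition~\ref{propdescent}, applied to $Y=S^{[2]}$, gives a cubic fourfold $X_0\subset\Ps^5_K$ with $X_{0,L}\cong X$ and $F(X_0)\cong S^{[2]}$ over $K$. The statement on cohomology is Proposition~\ref{propcoh} for $X_0$.
\end{proof}

\begin{Rem}
If $S^{[2]}(K)\neq\emptyset$, it is enough to assume that the isomorphism class of the associated line bundle $M$ is $\Gamma$-invariant. The class of $M_{(2)}\otimes\delta^m$ is then a $K$-point of the Picard scheme of $S^{[2]}$. In the presence of a rational point such a class comes from a line bundle $\cL$ on $S^{[2]}$ \cite[Theorem 2.5]{Klei}, and the proof continues as above.
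\end{Rem}

As in \cite[Corollary 4.13]{HK}, we obtain the zeta function of the model.

\begin{Cor}
In the situation of Theorem~\ref{mainthm}, let $K$ be a number field. Then, up to finitely many Euler factors,
\[ Z_K(X_0,s)=Z_K(S,s-1)\,\zeta_K(s)\,\zeta_K(s-2)\,\zeta_K(s-4). \]
\end{Cor}

\begin{proof}
Neither variety has odd cohomology. Let $\Lambda(s)$ be the $L$-series of $H^2_{\et}(S,\Q_\ell)$, so that $Z_K(S,s-1)=\zeta_K(s-1)\Lambda(s-1)\zeta_K(s-3)$. For $i=0,1,3,4$ the group $H^{2i}_{\et}(X_0,\Q_\ell)\cong\Q_\ell(-i)$ contributes the factor $\zeta_K(s-i)$ to $Z_K(X_0,s)$. By Theorem~\ref{mainthm} the middle cohomology contributes $\Lambda(s-1)\zeta_K(s-2)$.
\end{proof}

\end{document}
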